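\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}

\title[Elliptic orthogonal polynomials and Painlev\'e VI]{A short proof of the Painlev\'e VI formulas for elliptic orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Desiraju, Lasic Latimer and Roffelsen showed that the Hankel determinants of even moments of the constant weight on an elliptic curve are, up to an explicit factor, tau-functions of Painlev\'e VI, and that consecutive determinants give the corresponding solutions. We give a short, self-contained proof of both statements. Orthogonality yields two linear differential equations for a single polynomial. One integration and an evaluation at one point turn these into the Hamiltonian system of Painlev\'e VI and the formula for its tau-function. No Riemann-Hilbert problem, recurrence relation or isomonodromy theory is needed.
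\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Orthogonal polynomials whose weight depends on a parameter are a standard source of special solutions of Painlev\'e equations, with Hankel determinants of moments playing the role of tau-functions. Desiraju, Lasic Latimer and Roffelsen \cite{DLR} found an instance of this among orthogonal polynomials on an elliptic curve. The purpose of this paper is to derive their result directly from the orthogonality relations.

The setting is as follows. Let $\tau$ lie in the upper half-plane, let $\wp$ be the Weierstrass function with periods $1$ and $\tau$, and let $\gamma=[\frac{\tau}{2},\frac{\tau}{2}+1]$. The even elliptic orthogonal polynomial $\pi_{2k}$ of the constant weight is the monic polynomial of degree $k$ in $\wp(z)$ that is orthogonal to all lower powers of $\wp(z)$, with respect to $dz$ on $\gamma$. The even moments and their Hankel determinants are
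\begin{equation*}
\nu_{2n}=\int_\gamma \wp(z)^n\,dz,\qquad \Delta_{2k}=\det(\nu_{2i+2j})_{i,j=0}^{k-1},\qquad \Delta_0=1.
\end{equation*}
With $e_1=\wp(\frac12)$, $e_2=\wp(\frac{\tau}{2})$ and $e_3=\wp(\frac{1+\tau}{2})$, put
\begin{equation*}
x=\frac{\wp(z)-e_2}{e_1-e_2},\qquad t=\frac{e_3-e_2}{e_1-e_2},\qquad \pi_{2k}(z)=(e_1-e_2)^kP_k(x).
\end{equation*}
Let $\K(t)$ and $\E(t)$ be the complete elliptic integrals of modulus $\sqrt t$, and let a dot denote $d/dt$. The main result of \cite{DLR}, Theorems 5.1 and 5.2 there, is that for every $k\geq 0$ the function
\begin{equation}\label{eq:u}
u_k=\frac{2t(t-1)}{4k-1}\left(\frac{\dot\Delta_{2k}}{\Delta_{2k}}-\frac{\dot\Delta_{2k+2}}{\Delta_{2k+2}}\right)+1-\frac{\E}{\K}
\end{equation}
solves Painlev\'e VI, and that its tau-function is
\begin{equation}\label{eq:T}
\T_k=t^{\frac18}(1-t)^{\frac18}(2\K)^{-k(2k-3)}\Delta_{2k}.
\end{equation}
We have corrected some misprints in these statements, see Remark \ref{rem:misprints}. The original proof passes from a Riemann-Hilbert problem on the torus to an elliptic Lax pair, then to a Fuchsian system, and ends with an induction on $k$.

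In the variable $x$ the weight is of generalised Jacobi type, and several other routes to Painlev\'e VI are known for such weights. Magnus \cite{Mag} combined Laguerre's method with isomonodromy. Haine and Semengue \cite{HS} used the KP hierarchy and Virasoro constraints, and Forrester and Witte \cite{FW} used Okamoto's B\"acklund transformations. Dai and Zhang \cite{DZ} and Chen and Zhang \cite{CZ} worked with ladder operators; see also \cite{BCH}. That route is elementary, but it needs a system of nonlinear relations among auxiliary sequences, followed by a long elimination. Closest in spirit to this paper is Yamada's Pad\'e method \cite{Yam}, which builds a scalar Lax pair from a polynomial and a second solution.

Our proof uses one polynomial $P_k$, with $k$ fixed. We write down three polynomials of degree at most $k$ and observe that they have the same inner products with $1,x,\ldots,x^{k-1}$. This gives two linear equations for $P_k$. Integrating the first one gives the equation for $\dot u_k$. Evaluating both at $x=u_k$ gives the other Hamilton equation and the tau-function. No second solution or polynomial of neighbouring degree enters, and no theorem on Painlev\'e equations is invoked.

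The two linear equations are themselves of known type. The first has the form of the deformation equation of R.~Fuchs \cite{Fuc}. The second is the heat equation of quantum Painlev\'e VI, which Nagoya \cite{Nag} obtained for orthogonal polynomials from multiple integrals. Its relation to the Lax pair is studied in \cite{Sul,ZZ,CD}, and Rosengren \cite{Ros} used it to identify a different family of tau-functions. Testing derivatives of $P_k$ against polynomials of lower degree is an old device, see Shohat \cite{Sho}. What we believe to be new is the joint derivation in Proposition \ref{prop:linear}, together with Lemma \ref{lem:udot}, which takes the place of the usual compatibility argument.

\subsection{Outlook}
We mention two directions that are not pursued here.
\begin{enumerate}
\item The argument should extend to arbitrary exponents at $x=0,1,t$. This would cover the Hankel determinants of odd moments.
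\item With more branch points, one may look for a similar derivation of special solutions of Garnier systems.
\end{enumerate}

\subsection{Outline}
In Section \ref{sec:moments} we pass to the variable $x$ and record the rules for differentiating moments. Section \ref{sec:linear} contains the two linear equations. In Section \ref{sec:pvi} we prove that $u_k$ solves Painlev\'e VI, in Theorem \ref{thm:pvi}, and that $\T_k$ is its tau-function, in Theorem \ref{thm:tau}. Appendix \ref{app:coordinates}, which these proofs do not use, checks that our coordinates are those of the Fuchsian system in \cite{DLR}.

\section{Moments and Hankel determinants}\label{sec:moments}

In this section, we rewrite \eqref{eq:u} and \eqref{eq:T} in terms of a positive weight on an interval. The identities to be proved are between meromorphic functions of $\tau$, and $\tau\mapsto t$ is the universal covering of $\mathbb{C}\setminus\{0,1\}$. By analytic continuation we may therefore assume that $\tau$ is imaginary, so that $0<t<1$.

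A prime denotes $\partial_x$, and we use the notation
\begin{equation*}
\delta=t(t-1)\partial_t,\qquad g=x(x-1),\qquad f=(x-t)g,\qquad r=\frac{t(t-1)}{x-t}.
\end{equation*}
We fix $k\geq0$, write $P=P_k$ and $u=u_k$, and put
\begin{equation*}
\mu=2k-\tfrac12,\qquad \kappa=k(k-\tfrac12).
\end{equation*}

\subsection{Reduction to an interval}
Let $C$ be a contour that encircles $[0,t]$ and leaves $1$ outside. Then $\sqrt f$ is single-valued on $C$. For $F$ rational in $x$ with no poles on $C$, define
\begin{equation*}
\av{F}=\frac12\oint_C\frac{F\,dx}{\sqrt f},
\end{equation*}
with the sign chosen so that $\av F=\int_0^tF\,dx/\sqrt f$ when $F$ is a polynomial. We recall the classical formulas \cite[\S19.4, \S23.6]{DLMF}
\begin{equation}\label{eq:classical}
e_1-e_2=4\K^2,\qquad 2\,\delta\log\K=1-t-\E/\K.
\end{equation}

The differential equation of $\wp$ reads $(dx/dz)^2=16\K^2f$, and along $\gamma$ the variable $x$ runs from $0$ to $t$ and back. Hence $\int_\gamma F(x)\,dz=\av F/(2\K)$ for polynomial $F$, and $P$ is the monic orthogonal polynomial of degree $k$ for $\av{\cdot}$. Set
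\begin{equation*}
H_k=\det\big(\av{x^{i+j}}\big)_{i,j=0}^{k-1},\qquad h=\av{P^2}=\av{x^kP}=H_{k+1}/H_k.
\end{equation*}
Since $\wp^j=(2\K)^{2j}x^j+\text{lower powers of }x$, we have
\begin{equation}\label{eq:DeltaH}
\Delta_{2k}=(2\K)^{k(2k-3)}H_k.
\end{equation}
In particular $\Delta_{2k+2}/\Delta_{2k}=(2\K)^{4k-1}h$. By \eqref{eq:classical}, the definition \eqref{eq:u} of $u$ is therefore equivalent to
\begin{equation}\label{eq:dh}
\delta h=-\mu(u-t)h.
\end{equation}

\subsection{Differentiation rules}
We introduce the operators
\begin{equation*}
D=\delta+g\,\partial_x,\qquad L=f\partial_x^2+\tfrac12f'\partial_x,
\end{equation*}
which act on monomials by
\begin{equation}\label{eq:monomials}
Dx^j=jx^{j+1}-jx^j,\qquad Lx^j=j(j+\tfrac12)x^{j+1}-j^2(1+t)x^j+j(j-\tfrac12)t\,x^{j-1}.
\end{equation}

\begin{lemma}
For $F$ and $G$ rational in $x$ and analytic in $t$, with no poles on $C$,
\begin{align}
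\delta\av F&=\av{\delta F+\tfrac12rF},\label{eq:rule1}\\
\delta\av F&=\av{DF+\tfrac12(x-t)F},\label{eq:rule2}\\
\av{G\,LF}&=\av{F\,LG}.\label{eq:rule3}
\end{align}
\end{lemma}
\begin{proof}
The contour can be kept fixed as $t$ varies slightly, so \eqref{eq:rule1} is differentiation under the integral sign. Since $(g/\sqrt f)'=\frac12(x-t-r)/\sqrt f$, integration by parts gives $\av{gF'+\frac12(x-t-r)F}=0$. Adding this to \eqref{eq:rule1} gives \eqref{eq:rule2}. Finally, \eqref{eq:rule3} follows from $LF/\sqrt f=(\sqrt f\,F')'$.
\end{proof}

The next lemma justifies all the divisions made later.

\begin{lemma}\label{lem:nonzero}
For $0<t<1$ we have $u\notin\{0,1,t\}$ and $P(u)\neq0$.
\end{lemma}
\begin{proof}
If $k=0$, then $P=1$, and \eqref{eq:dh} and \eqref{eq:rule2} give $u=\av x/\av1\in(0,t)$. Let $k\geq1$. The polynomial $P$ minimises $\av{p^2}$ among real monic polynomials $p$ of degree $k$. Substituting $x=t\xi$, we see that
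\begin{equation*}
t^{-2k}h=\min_p\int_0^1\frac{p(\xi)^2\,d\xi}{\sqrt{\xi(1-\xi)(1-t\xi)}}
\end{equation*}
is nondecreasing in $t$. Thus $\mu(u-t)=t(1-t)\dot h/h\geq2k(1-t)>\mu(1-t)$, and so $u>1$. The zeros of $P$ lie in the interval of orthogonality $(0,t)$.
\end{proof}

\section{Linear problems for the even polynomials}\label{sec:linear}

In this section, we derive two differential equations for $P$. As $P$ is monic, $\delta P$ has degree less than $k$.

\begin{proposition}\label{prop:linear}
Let $\sigma=\delta\log H_k$. There is a function $c=c(t)$ such that
\begin{align}
DP&=\big(k(x-t)+c\big)P+\frac{x-t}{u-t}\,\delta P,\label{eq:first}\\
LP&=DP+\big(\kappa(x-t)+\sigma\big)P.\label{eq:heat}
\end{align}
\end{proposition}
\begin{proof}
By \eqref{eq:monomials}, the polynomials
\begin{equation*}
F_1=\frac{x-t}{u-t}\,\delta P,\qquad F_2=DP-k(x-t)P,\qquad F_3=LP-k(k+\tfrac12)(x-t)P
\end{equation*}
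have degree at most $k$. For $0\leq j<k$, let $\varepsilon_j=\av{x^j(x-t)P}$. This equals $h$ if $j=k-1$ and vanishes otherwise. Applying \eqref{eq:rule1} to $x^j(x-t)P$, \eqref{eq:rule2} to $x^jP$, and \eqref{eq:rule3} to the pair $x^j,P$, and using $\av{x^jP}=0$, we obtain
\begin{align*}
\av{x^j(x-t)\,\delta P}&=\delta\varepsilon_j=-\mu(u-t)\varepsilon_j,\\
\av{x^jDP}&=-\av{P\,Dx^j}-\tfrac12\varepsilon_j=-(k-\tfrac12)\varepsilon_j,\\
\av{x^jLP}&=\av{P\,Lx^j}=(k-1)(k-\tfrac12)\varepsilon_j.
\end{align*}
The first line also uses \eqref{eq:dh}. It follows that
\begin{equation*}
\av{x^jF_1}=\av{x^jF_2}=\av{x^jF_3}=-\mu\varepsilon_j\qquad(0\leq j<k).
\end{equation*}
Hence $F_2-F_1$ and $F_3-F_2$ are multiples of $P$. This proves \eqref{eq:first} and \eqref{eq:heat} for some $c(t)$ and $\sigma(t)$.

It remains to identify $\sigma$. Write $P=x^k-sx^{k-1}+\cdots$, with $s=0$ if $k=0$. By \eqref{eq:monomials}, the coefficient of $x^k$ in \eqref{eq:heat} gives
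\begin{equation*}
\sigma=(2k-\tfrac32)s-k(k-1)-\tfrac12kt.
\end{equation*}
On the other hand, \eqref{eq:rule2} says that
\begin{equation*}
\delta\av{x^{i+j}}=\av{x^jBx^i}+\av{x^iBx^j},\qquad\text{where}\quad Bx^j=(j+\tfrac14)x^{j+1}-(j+\tfrac t4)x^j.
\end{equation*}
For $i,j<k$, orthogonality lets us replace $x^k$ by $x^k-P=sx^{k-1}+\cdots$ in $Bx^i$ and $Bx^j$. This makes $B$ an endomorphism of the polynomials of degree less than $k$, and Jacobi's formula for the derivative of a determinant gives
\begin{equation*}
\delta\log H_k=2\operatorname{tr}B=2(k-\tfrac34)s-2\sum_{j=0}^{k-1}(j+\tfrac t4)=\sigma.\qedhere
\end{equation*}
\end{proof}

\section{Painlev\'e VI and its tau-function}\label{sec:pvi}

In this section, we deduce the two theorems from Proposition \ref{prop:linear}. The momentum conjugate to $u$ will be
\begin{equation}\label{eq:v}
v=v_k=\frac{P'(u)}{P(u)}.
\end{equation}
Put $\phi=P'/P$, $\chi=\delta P/P$ and
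\begin{equation*}
b=\tfrac12f'-g=\tfrac12(x-t)^2-\tfrac12t(t-1).
\end{equation*}
After division by $P$, equations \eqref{eq:first} and \eqref{eq:heat} read
\begin{align}
(x-u)\chi&=(u-t)\big(g\phi-k(x-t)-c\big),\label{eq:logfirst}\\
\chi&=f(\phi'+\phi^2)+b\phi-\kappa(x-t)-\sigma.\label{eq:logheat}
\end{align}
By Lemma \ref{lem:nonzero}, $\phi$ and $\chi$ are regular at $x=u$. At this point $(u-t)g=f$ and $(u-t)g'=f'-g$. So \eqref{eq:logfirst} and its first two $x$-derivatives give, at $x=u$,
\begin{align}
c&=gv-k(u-t),\label{eq:jet0}\\
\chi&=f\phi'+(f'-g)v-k(u-t),\label{eq:jet1}\\
2\chi'&=f\phi''+2(f'-g)\phi'+2(u-t)v.\label{eq:jet2}
\end{align}

\subsection{The Hamiltonian system}
We first compute $\delta u$, by differentiating $h$ twice.

\begin{lemma}\label{lem:udot}
We have $\delta u=2f(u)v-b(u)$.
\end{lemma}
\begin{proof}
Since $\av{P\,\delta P}=0$, rule \eqref{eq:rule1} gives $2\delta h=\av{rP^2}$. From $D(x-t)=(x-t)(x+t-1)$ we get $Dr=-(x-t)r$, so rule \eqref{eq:rule2} gives
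\begin{equation*}
2\delta^2h=\av{2rP\,DP-\tfrac12(x-t)rP^2}.
\end{equation*}
Substitute \eqref{eq:first} for $DP$. As $(x-t)r=t(t-1)$, the term containing $\delta P$ is a multiple of $\av{P\,\delta P}=0$, and we are left with
\begin{equation*}
2\delta^2h=\mu\,t(t-1)h+4c\,\delta h.
\end{equation*}
By \eqref{eq:dh}, we also have $\delta^2h=\mu h\big(\mu(u-t)^2-\delta u+t(t-1)\big)$. Comparing the two expressions,
\begin{equation*}
\delta u=\mu(u-t)^2+\tfrac12t(t-1)+2c(u-t).
\end{equation*}
The lemma follows on inserting \eqref{eq:jet0}.
\end{proof}

\begin{theorem}\label{thm:pvi}
For $k\geq0$, the functions $u=u_k$ and $v=v_k$ defined by \eqref{eq:u} and \eqref{eq:v} solve the system
\begin{equation}\label{eq:hamilton}
t(t-1)\dot u=2f(u)v-b(u),\qquad t(t-1)\dot v=-f'(u)v^2+(u-t)v+\kappa,
\end{equation}
whose Hamiltonian is $\big(f(u)v^2-b(u)v-\kappa(u-t)\big)/\big(t(t-1)\big)$. Consequently $u_k$ solves
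\begin{equation}\label{eq:pvi}
\begin{split}
\ddot u={}&\left(\frac1u+\frac1{u-1}+\frac1{u-t}\right)\frac{\dot u^2}{2}-\left(\frac1t+\frac1{t-1}+\frac1{u-t}\right)\dot u\\
&+\frac{u(u-1)(u-t)}{2t^2(t-1)^2}\left((2k-\tfrac12)^2-\frac{t}{4u^2}+\frac{t-1}{4(u-1)^2}+\frac{3t(t-1)}{4(u-t)^2}\right),
\end{split}
\end{equation}
which is Painlev\'e VI with $\theta_1=\theta_2=\theta_3=\frac12$ and $\theta_0=\frac32-2k$, in the notation of \cite{DLR}.
\end{theorem}
\begin{proof}
Throughout the proof, functions of $x$ are evaluated at $x=u$. The first equation in \eqref{eq:hamilton} is Lemma \ref{lem:udot}. The $x$-derivative of \eqref{eq:logheat} is
\begin{equation*}
\chi'=f\phi''+(f'+2fv+b)\phi'+f'v^2+(u-t)v-\kappa.
\end{equation*}
Subtracting this from \eqref{eq:jet2}, and using $f'-2g=2b$, we find
\begin{equation*}
\chi'+(2fv-b)\phi'=-f'v^2+(u-t)v+\kappa.
\end{equation*}
Since $\chi'=\delta\phi$ and $2fv-b=\delta u$, the left-hand side is $\delta v$ by the chain rule. This proves \eqref{eq:hamilton}.

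The passage to \eqref{eq:pvi} is the usual elimination of $v$, as in \cite{Oka}. Differentiate the first equation in \eqref{eq:hamilton}, use the second, and substitute $2fv=\delta u+b$. The result is
\begin{equation*}
\delta^2u=\frac{f'}{2f}(\delta u)^2-r\,\delta u+2\kappa f+\left[(u-t-r)b+t(t-1)(u-\tfrac12)-\frac{f'b^2}{2f}\right].
\end{equation*}
As a rational function of $u$ and $t$, the bracket equals
\begin{equation*}
\frac f8\left(1-\frac{t}{u^2}+\frac{t-1}{(u-1)^2}+\frac{3t(t-1)}{(u-t)^2}\right).
\end{equation*}
Because $4\kappa+\frac14=(2k-\frac12)^2$ and $\delta^2u=t^2(t-1)^2\ddot u+t(t-1)(2t-1)\dot u$, this is \eqref{eq:pvi}.
\end{proof}

\begin{remark}
The classical change of variables $\wp(Q)=e_2+(e_1-e_2)u_k$, see \cite{Man}, takes \eqref{eq:pvi} to its elliptic form
\begin{equation*}
(2\pi i)^2\frac{d^2Q}{d\tau^2}=\frac{(4k-1)^2}{8}\,\wp'(Q)+\frac18\sum_{\omega\in\{\frac12,\frac\tau2,\frac{1+\tau}2\}}\wp'(Q+\omega),
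\end{equation*}
where $\wp'=d\wp/dz$.
\end{remark}

\subsection{The tau-function}
The Jimbo-Miwa tau-function \cite{JM} of a solution $(u,v)$ of \eqref{eq:hamilton} is defined, up to a constant factor, by requiring its logarithmic derivative to be $\zeta_k/(t(t-1))$. In the normalisation of \cite[\S5.1]{DLR},
\begin{equation}\label{eq:zeta}
\begin{split}
\zeta_k={}&u(u-1)(u-t)v^2-\tfrac12\big(3u^2-2(1+t)u+t\big)v\\
&-\tfrac12k(2k-3)u+\tfrac14(4k^2-6k+1)t-\tfrac18.
\end{split}
\end{equation}

\begin{theorem}\label{thm:tau}
For $k\geq0$, the function
\begin{equation*}
\T_k=t^{\frac18}(1-t)^{\frac18}(2\K)^{-k(2k-3)}\Delta_{2k}
\end{equation*}
is the tau-function of $(u_k,v_k)$, that is, $t(t-1)\dot\T_k/\T_k=\zeta_k$.
\end{theorem}
\begin{proof}
Evaluate \eqref{eq:logheat} at $x=u$ and compare with \eqref{eq:jet1}. The terms $f\phi'$ cancel, leaving
\begin{equation*}
\sigma=f(u)v^2-\tfrac12f'(u)v-k(k-\tfrac32)(u-t)=\zeta_k-\tfrac18(2t-1).
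\end{equation*}
By \eqref{eq:DeltaH} we have $\T_k=t^{\frac18}(1-t)^{\frac18}H_k$, and so $\delta\log\T_k=\sigma+\frac18(2t-1)=\zeta_k$.
\end{proof}

\begin{remark}\label{rem:misprints}
We follow the numbering of the May 2023 arXiv version of \cite{DLR}, and the choice of $t$ in its Appendix A. Theorem 5.1 there prints $2k-1$ and $\theta_0=\frac12(3-2k)$ in place of $4k-1$ and $\theta_0=\frac12(3-4k)$. The corrected values agree with the Painlev\'e equation displayed in its Section 4.2, and with the formula for $u_1$ in the proof of that theorem. In Theorem 5.2 there, the letter $n$ in the exponent should be $k$.
\end{remark}

\appendix
\section{Coordinates of the Fuchsian system}\label{app:coordinates}

For $k\geq1$, the pair $(u_k,v_k)$ is introduced in \cite[\S4.2]{DLR} through a Fuchsian system $Y'=AY$. There $u_k$ is the zero of $A_{12}$, and $v_k$ is the value of $A_{11}+f'/(4f)$ at $x=u_k$. We check that this agrees with \eqref{eq:u} and \eqref{eq:v}.

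The matrix $Y$ has determinant independent of $x$. Up to factors independent of $x$, its first row consists of $\pi_{2k}$ and its Cauchy transform, both divided by $(d\wp/dz)^{1/2}$. After symmetrising the Cauchy kernel in the integration variable, this row becomes
\begin{equation*}
\big(f^{-\frac14}P,\ f^{\frac14}R\big),\qquad R(x)=\left\langle\frac{P(\xi)}{x-\xi}\right\rangle,
\end{equation*}
where brackets now denote integration in $\xi$, and $x$ lies outside $C$. Thus $A_{12}$ is proportional to the Wronskian
\begin{equation*}
W=PR'-P'R+\frac{f'}{2f}PR.
\end{equation*}

We compute $W$ in the manner of \cite{CI}. By orthogonality, $G(x)R(x)=\av{G(\xi)P(\xi)/(x-\xi)}$ for every polynomial $G$ of degree at most $k$. Taking $G=P$ and $G=P'$, and integrating by parts,
\begin{equation*}
W=-\left\langle\partial_\xi\frac{P(\xi)^2}{x-\xi}\right\rangle+\frac{f'(x)}{2f(x)}\left\langle\frac{P(\xi)^2}{x-\xi}\right\rangle
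=-\frac12\sum_{a\in\{0,1,t\}}\frac1{x-a}\left\langle\frac{P(\xi)^2}{\xi-a}\right\rangle.
\end{equation*}
So $fW$ is a polynomial. Since $R\sim hx^{-k-1}$ at infinity, $fW$ is linear with leading coefficient $-\mu h$. Its value at $x=t$ is $-\frac12\av{rP^2}=-\delta h=\mu(u-t)h$. Therefore
\begin{equation*}
fW=-\mu h\,(x-u),
\end{equation*}
and the zero of $A_{12}$ is $u$. At this point the $(1,1)$ entry of $Y'=AY$ gives $A_{11}=P'/P-f'/(4f)$, which is \eqref{eq:v}.

\begin{thebibliography}{DLMF}

\bibitem[BCH15]{BCH} E.~L. Basor, Y.~Chen and N.~S. Haq, \emph{Asymptotics of determinants of Hankel matrices via non-linear difference equations}, J. Approx. Theory 198 (2015), 63--110.

\bibitem[CI97]{CI} Y.~Chen and M.~E.~H. Ismail, \emph{Ladder operators and differential equations for orthogonal polynomials}, J. Phys. A 30 (1997), 7817--7829.

\bibitem[CZ10]{CZ} Y.~Chen and L.~Zhang, \emph{Painlev\'e VI and the unitary Jacobi ensembles}, Stud. Appl. Math. 125 (2010), 91--112.

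\bibitem[CD14]{CD} R.~Conte and I.~Dornic, \emph{The master Painlev\'e VI heat equation}, C. R. Math. Acad. Sci. Paris 352 (2014), 803--806.

\bibitem[DZ10]{DZ} D.~Dai and L.~Zhang, \emph{Painlev\'e VI and Hankel determinants for the generalized Jacobi weight}, J. Phys. A 43 (2010), 055207.

\bibitem[DLR24]{DLR} H.~Desiraju, T.~Lasic Latimer and P.~Roffelsen, \emph{On a class of elliptic orthogonal polynomials and their integrability}, Constr. Approx. (2024), doi:10.1007/s00365-024-09687-z; arXiv:2305.04404.

\bibitem[DLMF]{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov}.

\bibitem[FW04]{FW} P.~J. Forrester and N.~S. Witte, \emph{Application of the $\tau$-function theory of Painlev\'e equations to random matrices: $P_{\rm VI}$, the JUE, CyUE, cJUE and scaled limits}, Nagoya Math. J. 174 (2004), 29--114.

\bibitem[Fuc07]{Fuc} R.~Fuchs, \emph{\"Uber lineare homogene Differentialgleichungen zweiter Ordnung mit drei im Endlichen gelegenen wesentlich singul\"aren Stellen}, Math. Ann. 63 (1907), 301--321.

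\bibitem[HS99]{HS} L.~Haine and J.-P. Semengue, \emph{The Jacobi polynomial ensemble and the Painlev\'e VI equation}, J. Math. Phys. 40 (1999), 2117--2134.

\bibitem[JM81]{JM} M.~Jimbo and T.~Miwa, \emph{Monodromy preserving deformation of linear ordinary differential equations with rational coefficients. II}, Physica D 2 (1981), 407--448.

\bibitem[Mag95]{Mag} A.~P. Magnus, \emph{Painlev\'e-type differential equations for the recurrence coefficients of semi-classical orthogonal polynomials}, J. Comput. Appl. Math. 57 (1995), 215--237.

\bibitem[Man98]{Man} Yu.~I. Manin, \emph{Sixth Painlev\'e equation, universal elliptic curve, and mirror of $\mathbf{P}^2$}, Amer. Math. Soc. Transl. Ser. 2, 186 (1998), 131--151.

\bibitem[Nag11]{Nag} H.~Nagoya, \emph{Hypergeometric solutions to Schr\"odinger equations for the quantum Painlev\'e equations}, J. Math. Phys. 52 (2011), 083509.

\bibitem[Oka87]{Oka} K.~Okamoto, \emph{Studies on the Painlev\'e equations. I. Sixth Painlev\'e equation $P_{\rm VI}$}, Ann. Mat. Pura Appl. (4) 146 (1987), 337--381.

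\bibitem[Ros14]{Ros} H.~Rosengren, \emph{Special polynomials related to the supersymmetric eight-vertex model. III. Painlev\'e VI equation}, arXiv:1405.5318.

\bibitem[Sho39]{Sho} J.~Shohat, \emph{A differential equation for orthogonal polynomials}, Duke Math. J. 5 (1939), 401--417.

\bibitem[Sul94]{Sul} B.~I. Suleimanov, \emph{The Hamilton property of Painlev\'e equations and the method of isomonodromic deformations}, Differ. Equ. 30 (1994), 726--732.

\bibitem[Yam09]{Yam} Y.~Yamada, \emph{Pad\'e method to Painlev\'e equations}, Funkcial. Ekvac. 52 (2009), 83--92.

\bibitem[ZZ12]{ZZ} A.~Zabrodin and A.~Zotov, \emph{Quantum Painlev\'e-Calogero correspondence for Painlev\'e VI}, J. Math. Phys. 53 (2012), 073508.

\end{thebibliography}

\end{document}
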